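# Cosmological Λ driven inflation and the exact back reaction of produced massive fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that a positive cosmological term inflates a flat Friedmann Universe and creates pairs of massive fermions. Xue has argued, from an adiabatic estimate of the pair density, that these pairs slow inflation to its end. We treat this back-reaction problem without an adiabatic approximation, momentum cutoff or linearization, using the renormalized semiclassical Einstein–Dirac equations in their second-order form. We find a Lyapunov function and prove a quantum cosmic no-hair theorem with explicit constants. It holds for every mass $0<m\le12\,m_{\rm pl}$, every $0<\Lambda\le3m_{\rm pl}^2$, and all ultraviolet-regular homogeneous isotropic initial states, pure or mixed, up to Planckian excitation energy. The solution is unique and exists for all future time. It converges exponentially to de Sitter spacetime with the Bunch–Davies state, and the decay exponent of the relative energy is optimal up to $O(H/m_{\rm pl})$. Starting from the vacuum at $H\simeq3\times10^{-5}m_{\rm pl}$, the Hubble rate never changes by more than one part in $10^5$. Thus pair production of free massive fermions does not end Λ driven inflation.

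## I. Introduction

Whether quantum particle production can relax a cosmological term is an old question in cosmology. Classically, de Sitter spacetime attracts expanding homogeneous universes, by Wald's no-hair theorem [3]. It has been argued that pair creation spoils this conclusion [4].

Xue [1] proposed a definite mechanism, developed further in Ref. [2]. Heavy fermion pairs are assigned the energy density $2\chi m^2H^2$, with $\chi\approx1.85\times10^{-3}$, and a negligible pressure. These values are computed at constant $H$ with a momentum cutoff, and are then inserted into the Friedmann equations with a varying $\Lambda(t)$. The main result is an inflation $H\propto a^{-\epsilon}$ that comes to an end, with $\epsilon\approx0.0175$ for $m\approx3.08\,m_{\rm pl}$.

To decide the question, the quantum state and the geometry must be evolved together. The closest earlier results are the following.

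- Attraction to the Bunch–Davies state is known for scalar fields on a fixed de Sitter background [5].
- Stability with back reaction has been studied for small perturbations, mostly with scalar fields [6].
- For a massive conformally coupled scalar, solutions exist until a singularity is reached [7]. For general coupling they exist locally [8].
- For massive Dirac fields, the renormalized stress tensor is known [9,10]. Stable de Sitter points were found after truncating an adiabatic expansion with $H\ll m$ [11].

To our knowledge, there is no previous theorem on global existence or nonlinear stability for the massive Dirac back-reaction problem. We prove both for large data, uniformly in $m/H$. In units $m_{\rm pl}=(8\pi G)^{-1/2}=1$, the result is

$$D(t)\le\tfrac75\,D(0)\,e^{-2H_*t}\,a^{-(1-H_\Lambda)},\qquad D=\frac{\mathcal E+3(H-H_*)^2}{3HH_*}.$$

Here $H_\Lambda=(\Lambda/3)^{1/2}$, $H_*$ is the quantum-corrected de Sitter rate, and $\mathcal E\ge0$ measures the distance of the state from the Bunch–Davies state. The precise statement is in Sec. V C. It covers the parameters of Ref. [1] and reverses its conclusion.

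We use Bloch vectors as in Finster and Hainzl [12], and invert a logarithmic kernel as in Meda, Pinamonti and Siemssen [8]. Comparing solutions through a relative energy is a standard method [13]. The new ingredients are the decomposition (6) of the renormalized energy and the Lyapunov identity (27).

The article is arranged as follows. Section II gives the exact equations, and Sec. III their de Sitter solution. Section IV solves the initial value problem. Section V proves the theorem and compares it with Ref. [1]. A summary and remarks close the article.

## II. Einstein equation and conservation law

### A. Quantum state of the pairs

Take $ds^2=-dt^2+a^2d\mathbf x^2$ with $a(0)=1$, and a free Dirac field of mass $m>0$. For comoving momentum $k$, write

$$p=\frac ka,\quad \omega=\sqrt{p^2+m^2},\quad x=\frac{p^2}{\omega^2},\quad b=\frac{mp}{2\omega^3},\quad \partial=p\frac{\partial}{\partial p}.$$

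Then $\partial\omega=x\omega$, $\partial x=2x(1-x)$ and $\partial b=(1-3x)b$. Mode sums and the energy norm are

$$\langle f\rangle=\frac1{\pi^2}\int_0^\infty f\,p^2dp,\qquad \|f\|^2=\langle\omega|f|^2\rangle .$$

A dot is a time derivative at fixed $k$, so that $\frac{d}{dt}\langle f\rangle=\langle\dot f\rangle-3H\langle f\rangle$.

For each momentum and helicity, the Dirac Hamiltonian is unitarily equivalent to $p\sigma_1+m\sigma_3$. A homogeneous isotropic state enters the stress tensor only through the helicity-averaged Bloch vector $\mathbf s_k$ of its one-particle density matrix. The Pauli principle gives $|\mathbf s|\le1$, and the Dirac equation gives $\dot{\mathbf s}=2(p,0,m)\times\mathbf s$.

We use the rotated components $e=(ps_1+ms_3)/\omega$, $u=(ms_1-ps_3)/\omega$ and $v=s_2$. They obey

$$\frac{d}{dt}\begin{pmatrix}e\\u\\v\end{pmatrix}=\mathcal A\begin{pmatrix}e\\u\\v\end{pmatrix},\qquad \mathcal A=2\omega\begin{pmatrix}0&-Hb&0\\Hb&0&-1\\0&1&0\end{pmatrix}.\tag{1}$$

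The pair probability of Ref. [1] is $|\beta_k^{(0)}|^2=(1+e)/2$. The components $u,v$ describe the coherence between particles and antiparticles.

The matrix $\mathcal A$ is antisymmetric and annihilates $(1,0,Hb)$. We therefore define

$$Z=(1+e,\ u,\ v+Hb),\qquad d=\tfrac12(1-|\mathbf s|^2),$$

$$q=\tfrac12|Z|^2+d=1+e+Hbv+\tfrac12H^2b^2\ \ge0 .$$

With $\hat e_3=(0,0,1)$, Eq. (1) gives

$$\dot Z=\mathcal AZ+(\dot Hb-H^2\partial b)\,\hat e_3,\qquad \dot d=0,\qquad \dot q=(\dot Hb-H^2\partial b)Z_3.\tag{2}$$

### B. Energy and pressure of the pairs

The renormalized energy density and pressure are those of Eqs. (65), (68) and (69) of Ref. [9]. In our variables they read

$$\rho_M=\big\langle\omega(1+e)-\tfrac12\omega b^2H^2\big\rangle+\alpha H^4,\qquad\alpha=\frac{11}{960\pi^2},\tag{3}$$

$$3P_M=\big\langle\omega x(1+e)+2\omega^2bu+\omega b^2\dot H-\tfrac12H^2\partial(\omega b^2)\big\rangle-\alpha(4H^2\dot H+3H^4).\tag{4}$$

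The subtractions renormalize $\Lambda$ and $G$, and the terms with $\alpha$ come from the trace anomaly. We have fixed the free coefficient of $R^2$ in the action so that no local fourth-derivative term remains. This is Wald's prescription [14], also used in Ref. [7]. It keeps the Einstein equation of second order, as in Ref. [1].

We also allow separately conserved conventional matter. It is given by finite sums $\rho_c=\sum\rho_ia^{-3(1+w_i)}$ and $P_c=\sum w_i\rho_ia^{-3(1+w_i)}$, with $\rho_i,w_i\ge0$. Define

$$E=\langle\omega q\rangle+\rho_c,\quad K=\langle\omega xq\rangle+3P_c,\quad Y=\langle\omega bZ_3\rangle,\quad J=-\langle\omega(\partial b)Z_3\rangle.\tag{5}$$

Both $E$ and $K$ are nonnegative. We call $E$ the excitation energy. From Eq. (1),

$$\dot Y+3HY=\langle2\omega^2bu+\omega b^2\dot H-Hv\,\partial(\omega b)-H^2\partial(\omega b^2)\rangle .$$

The totals $\rho=\rho_M+\rho_c$ and $P=P_M+P_c$ therefore become

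$$\rho=E-HY+\alpha H^4,\qquad 3P=\dot Y+3HY+K-HJ-\alpha(4H^2\dot H+3H^4).\tag{6}$$

We call a state *regular* if $\langle\omega^2q\rangle<\infty$. This includes all states with the usual adiabatic ultraviolet behaviour, for which $q=O(p^{-6})$.

By a *solution* we mean one with $H\in W^{1,2}_{\rm loc}$ and $\langle\omega^2q\rangle$ locally bounded in time. Since $\langle b^2\rangle<\infty$, the integrals (5) then converge absolutely. The manipulation leading to (6) is exact with a cutoff on $k$. Hence the integral (4) converges as a distribution in $t$, with the value given by (6).

Finally, Eq. (2) gives the energy identity

$$\dot E=-H(3E+K)+\dot HY+H^2J,\tag{7}$$

which holds for any prescribed $H(t)$.

### C. Closed equations and initial conditions

The Friedmann equations are $3H^2=\rho_\Lambda+\rho$ and $-2\dot H=\rho+P$. Equations (6) and (7) imply $\dot\rho+3H(\rho+P)=0$. Thus, even if $\rho_\Lambda$ is allowed to vary as in Ref. [1], the Dirac equation forces it to be constant. Any screening must appear in $\rho_M$.

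Write $\rho_\Lambda=3H_\Lambda^2>0$ and

$$\Pi=6H-\tfrac43\alpha H^3+Y.\tag{8}$$

The Friedmann equations take the form

$$\mathcal C\equiv H\Pi-3H^2+\tfrac13\alpha H^4-\rho_\Lambda-E=0,\tag{9}$$

$$\dot\Pi=-3E-K+HJ.\tag{10}$$

Equation (9) cannot hold at $H=0$. An expanding solution therefore keeps $H>0$.

*Initial data* consist of $H_0>0$, a regular state and the densities $\rho_i$, subject to (9). For such data, Eqs. (9) and (10) are equivalent to the trace equation

$$\dot\Pi+2H\Pi=4\rho_\Lambda+\tfrac43\alpha H^4+\rho_c-3P_c+\Big\langle\frac{m^2}{\omega}\big(1+e-2Hbv-\tfrac52H^2b^2\big)\Big\rangle.\tag{11}$$

Indeed, (11) is the equation $\dot\Pi+3E+K-HJ+4\mathcal C=0$, while (7) gives $\dot{\mathcal C}=H(\dot\Pi+3E+K-HJ)$. So (11) implies $\dot{\mathcal C}=-4H\mathcal C$, and $\mathcal C$ stays zero.

## III. Pair production in de Sitter spacetime

### A. Stationary state for all values of $m/H$

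For constant $H$, a state that depends only on $p$ obeys

$$H\partial Z+\mathcal AZ=H^2(\partial b)\,\hat e_3 .\tag{12}$$

The Bunch–Davies state $Z_*$ is the solution that tends to zero as $p\to\infty$. Since $\mathcal A$ is antisymmetric, it is unique and has $d=0$. We construct it, together with bounds that do not depend on $m$.

Set

$$Z^{(2)}=H^2\Big(\frac{b^2}2,\frac{\partial b}{2\omega},0\Big),\qquad w=\frac1{2\omega}\Big[\partial\Big(\frac{\partial b}{2\omega}\Big)+\omega b^3\Big]=\frac{b}{8\omega^2}(2-25x+35x^2).$$

One finds $\partial w=b\,(2-85x+350x^2-315x^3)/(8\omega^2)$. On $0\le x\le1$ these formulas give

$$|Z^{(2)}|\le\frac{H^2b}{\omega},\qquad|w|\le\frac{3b}{2\omega^2},\qquad|\partial w|\le\frac{6b}{\omega^2}.$$

The relevant norm is independent of the mass:

$$\kappa^2\equiv\|b/\omega\|^2=\frac1{4\pi^2}\int_0^\infty\frac{m^2p^4}{\omega^7}dp=\frac1{20\pi^2}.$$

Write $Z_*=Z^{(2)}+V$ and $V=H^3w\,\hat e_3+X$. Substitution shows that (12) is equivalent to either of

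$$H\partial V+\mathcal AV=-2H^3\omega w\,(0,1,0),\qquad H\partial X+\mathcal AX=-H^4(\partial w)\,\hat e_3 .$$

We integrate these from $p=\infty$ with the propagator of $\mathcal A$, which is orthogonal. This constructs $Z_*$, continuously in $H$. With $(Tf)(p)=\int_p^\infty|f|\,dp'/p'$ and $|w|\le T\partial w$, it gives

$$|V|\le2H^2\,T(\omega w),\qquad|V|\le2H^3\,T(\partial w).\tag{13}$$

Now $Tf(p)=\int_0^\infty|f(pe^z)|\,dz$, and $\omega$ increases with $p$. Minkowski's inequality then gives $\|Tf\|\le\frac23\|f\|$ and $\|\omega Tf\|\le\frac23\|\omega f\|$. As a result,

$$\|Z_*\|\le3\kappa H^2,\quad\|\omega V\|\le8\kappa H^3,\quad E_*\le\tfrac92\kappa^2H^4,\quad|Y_*|\le8\kappa^2H^3 .\tag{14}$$

The last bound uses $Y_*=\langle\omega bV_3\rangle$. Starred quantities contain no conventional matter. In addition, Eq. (7) gives

$$HJ_*=3E_*+K_*\ge0.\tag{15}$$

### B. Self-consistent Hubble rate

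By (6) and (14), $|\rho_M|\le(\alpha+\frac{25}2\kappa^2)H^4\le H^4/15$ in this state. From now on assume $H_\Lambda\le1$. The continuous function $3H^2-\rho_M(H)$ tends to zero with $H$ and exceeds $\rho_\Lambda$ at $H=1.02H_\Lambda$. Hence (9) has a root $H_*$ with

$$0<H_*\le1.02\,H_\Lambda,\qquad|H_*^2-H_\Lambda^2|\le H_*^4/45.\tag{16}$$

By (15), Eq. (10) holds as well. We fix such a root, and stars henceforth refer to this exact de Sitter solution.

### C. The area law

The pair number density of Ref. [1] is $n_M=\langle Z_1\rangle/4$. From (13) and $\langle Tf\rangle=\langle|f|\rangle/3$, we obtain in de Sitter spacetime

$$\Big|n_M-\frac{3}{512\pi}\,mH^2\Big|\le\frac{H^3}{3\pi^2}.$$

The numerical constant of Ref. [1] is thus $\chi=3/(512\pi)\approx1.865\times10^{-3}$. A leading term of this form is known from earlier work on pair creation [15].

This density does not gravitate as dust. The pressure of Ref. [1] keeps only the first term of (4), and omits the coherence term $2\omega^2bu$, which is of the same order. Evaluated on $Z^{(2)}$, the full unsubtracted integrand of $3(\rho_M+P_M)$ is

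$$(3+x)\,\omega(1+e)+2\omega^2bu=(3+\partial)\big(\tfrac12\omega b^2H^2\big).$$

It integrates to a pure cutoff boundary term, which the renormalization of $G$ removes exactly.

## IV. Solution of the back-reaction equations

In this section we show that the equations have a unique solution, which continues as long as $H$ is bounded. The difficulty is that $Y$ contains $H$ through a logarithmically singular memory term.

### A. Mode estimates

Use conformal time $\eta$, with derivatives denoted by primes. Set

$$\mu=ma,\qquad\nu=\mu'=ma^2H,\qquad\Omega=\sqrt{k^2+\mu^2},\qquad\zeta=v+iu .$$

Let $\nu\in W^{1,2}(0,\tau)$ be a trial function with the prescribed initial value $\nu_0$. Below, $C$ depends only on $m$, $\rho_\Lambda$, the data, and upper bounds for $\tau,|\nu|,\mu,1/\mu$. It does not depend on $\nu'$.

For $k\le1$, the solutions of (1) are uniformly Lipschitz in $\nu$ in the supremum norm. For $k\ge1$, Eq. (1) reads

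$$\zeta'=-2ik\zeta-\frac{i\nu}k+g,\qquad e'=-\frac{\nu ku}{\Omega^2},\qquad g=-2i(\Omega-k)\zeta+\frac{i\nu}{\Omega^2}\Big[k(1+e)+\frac{\mu^2}k\Big].$$

Let $|\cdot|_2$ be the norm of $L^2((1,\infty),dk)$, and put $N=|k\zeta|_2+|k^2(1+e)|_2$. Then $N(0)<\infty$ and $|k^2g|_2\le C(1+N)$.

In Duhamel's formula for $k\zeta$, the term $-i\nu/k$ contributes a Fourier transform of $\nu$. Plancherel's theorem gives

$$N(\eta)\le N(0)+\sqrt\pi\,\|\nu\|_{L^2}+C\int_0^\eta(1+N).$$

We apply Gronwall's inequality, first on bounded ranges of $k$. We then repeat the argument for the difference $\delta$ of two trial functions. This gives

$$N+|k^2g|_2\le C,\qquad|k\,\delta\zeta|_2+|k^2\delta e|_2+|k^2\delta g|_2\le C\|\delta\nu\|_\infty .\tag{17}$$

Next put $\xi=\zeta+\nu/(2k^2)=Z_3+iZ_2+O(k^{-4})$. It satisfies

$$\xi(\eta)=e^{-2ik\eta}\xi_0+\int_0^\eta e^{-2ik(\eta-\sigma)}\Big[\frac{\nu'(\sigma)}{2k^2}+g(\sigma)\Big]d\sigma.\tag{18}$$

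Thus $k^2\xi$ is continuous in $L^2$, with $|k^2\xi|_2\le C(1+\|\nu'\|_{L^2})$. Together with (17) and $\dot d=0$, this shows that the state stays regular.

### B. Integral equation for the Hubble rate

Splitting the integral that defines $Y$ gives

$$\frac{2\pi^2a^2}mY=\int_1^\infty k\,{\rm Re}\,\xi\,dk+\nu\,c(\mu)+\int_0^1\frac{k^3v}{\Omega^2}dk-\mu^2\int_1^\infty\frac{kv}{\Omega^2}dk,$$

where $c(\mu)=\frac12\int_0^\infty(k^4/\Omega^5-\mathbf 1_{k>1}/k)\,dk$ is smooth.

The term $\nu'$ in (18) produces one half of its convolution with the kernel

$$\int_1^\infty\cos(2k\eta)\,\frac{dk}k=L(\eta)+\text{an entire function},\qquad L(\eta)=-\ln\eta-\gamma_E .$$

The order of integration can be exchanged because the truncated kernels converge in $L^2$.

Define $\Pi[\nu]$ by integrating (11) from its initial value. Multiplying (8) by $4\pi^2a^2/m$, we obtain

$$L*\nu'=F[\nu].\tag{19}$$

Here $*$ is convolution on $(0,\eta)$, and $F$ collects all the other terms. We claim that

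$$F[\nu](0)=0,\qquad\|\delta F\|_\infty\le C\|\delta\nu\|_\infty,\qquad|F[\nu]'|\le C|\nu'|+\psi,\quad\|\psi\|_{L^2}\le C.\tag{20}$$

The first property is the definition of $\Pi(0)$. We check the other two term by term.

1. They are immediate for smooth functions of $(\mu,\nu)$. The convolution with the entire kernel satisfies them after an integration by parts.
2. By (17), the right side of (11) is bounded and Lipschitz in $\nu$. This covers $\Pi[\nu]$.
3. The two integrals of $v$ are covered by (17) and $v'=2\Omega u$.
4. The term with $\xi_0$ does not depend on $\nu$. Its derivative is a Fourier transform of $k^2\xi_0\in L^2$.
5. The term with $g$ is Lipschitz because $\int_1^\infty k|\delta g|\,dk\le|k^2\delta g|_2$. Its derivative consists of the bounded function $\int_1^\infty kg\,dk$ and an integral over $\sigma$ of Fourier transforms of $-2ik^2g(\sigma)$. The latter is bounded in $L^2$ by Plancherel's theorem and Minkowski's inequality.

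### C. Existence and continuation

The Volterra function $\mathcal I(\eta)=\int_0^\infty\eta^{z-1}dz/\Gamma(z)$ is positive and has Laplace transform $1/\ln s$ for $s>1$; see also Ref. [16]. The transform of $L$ is $(\ln s)/s$, so $\mathcal I*L=1$. Equation (19) is therefore equivalent to

$$\nu=\nu_0+\mathcal I*F[\nu],$$

and the derivative of the right side is $\mathcal I*F[\nu]'$.

The set $\{\nu(0)=\nu_0,\ \|\nu'\|_{L^2(0,\tau)}\le1\}$ is complete in the supremum norm. Since $\|\mathcal I\|_{L^1(0,\tau)}\to0$ as $\tau\to0$, Eq. (20) makes the right side a contraction of this set for small $\tau$. Every solution belongs to this set for small $\tau$, and the argument can be restarted at any time. Hence there is a unique maximal solution.

Suppose that its lifetime is finite and that $H$ is bounded. Then $C$ is uniform up to the endpoint. On every shorter interval, Young's inequality gives

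$$\|e^{-s\eta}\nu'\|_{L^2}\le\frac C{\ln s}\big(\|e^{-s\eta}\nu'\|_{L^2}+1\big).$$

Choosing $\ln s=2C$ bounds $\nu'$ in $L^2$ up to the endpoint. By (17) and (18), the solution has regular limiting data there and can be continued, which is a contradiction. We have proved the following.

**Proposition.** *All initial data determine a unique maximal solution. If $H$ is bounded on it, the solution exists for all $t\ge0$.*

## V. Cosmic inflation

### A. Energy relative to de Sitter spacetime

We compare an arbitrary solution with the de Sitter solution at the same physical momentum. Set

$$h=H-H_*,\quad W=Z-Z_*(p),\quad y=Y-Y_*,\quad j=J-J_*,\quad\varpi=\Pi-\Pi_*,$$

$$\mathcal E=\big\langle\omega(\tfrac12|W|^2+d)\big\rangle+\rho_c,\qquad\mathcal K=\big\langle\omega x(\tfrac12|W|^2+d)\big\rangle+3P_c.\tag{21}$$

None of these is assumed to be small. We have $E-E_*=\mathcal E+\ell$ and $K-K_*=\mathcal K+\ell_1$, where

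$$\ell=\langle\omega Z_*\cdot W\rangle,\qquad\ell_1=\langle\omega xZ_*\cdot W\rangle .$$

Along a mode, $\frac d{dt}Z_*(p)=-H\partial Z_*$. Equations (2) and (12) then give

$$\dot W=\mathcal AW+\big[\dot hb-h(H+H_*)\partial b\big]\hat e_3+hf,\qquad f=\frac{2\omega}{H_*}(0,V_3,-V_2).$$

By (14), $\|f\|\le16\kappa H_*^2$. With $\varphi=\langle\omega f\cdot W\rangle$, it follows that

$$\dot{\mathcal E}=-H(3\mathcal E+\mathcal K)+\dot hy+h(H+H_*)j+h\varphi.\tag{22}$$

Define $U(h)$ by $U(0)=U_h(0)=0$ and $U_{hh}=6-4\alpha(H_*+h)^2$. Subtracting the de Sitter values from (8), (9) and (10) gives three exact relations:

$$\varpi=U_h+y,\tag{23}$$

$$H\varpi=\mathcal E+U+\ell-hY_*,\tag{24}$$

$$\dot\varpi=-3(\mathcal E+\ell)-(\mathcal K+\ell_1)+Hj+hJ_*.\tag{25}$$

### B. Lyapunov function

Define

$$Q=\mathcal E+U-h\varpi .$$

By (24),

$$HQ=H_*(\mathcal E+U)-h\ell+h^2Y_*.\tag{26}$$

By (23), $\dot Q=\dot{\mathcal E}-\dot hy-h\dot\varpi$. Inserting (22) and (25), we find that $\dot h$ cancels:

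$$\dot Q=-H_*(3\mathcal E+\mathcal K-hj)+h(3\ell+\ell_1+\varphi)-h^2J_* .$$

Now $j=2y-3y_1$, where $y_1=\langle\omega(1-x)bW_3\rangle$. Also $hy=\mathcal E+U-Q-hU_h$. We arrive at the identity

$$\dot Q+2H_*Q=-H_*\big[\mathcal E+\mathcal K+2(hU_h-U)+3hy_1\big]+h(3\ell+\ell_1+\varphi)-h^2J_* .\tag{27}$$

We estimate it for $m\le12$, on any time interval where $H\le10$. Put $\mathcal N=\mathcal E+3h^2$, so that $|h|\,\|W\|\le\mathcal N/\sqrt6$.

**The anomaly.** On this interval $5.52\le U_{hh}\le6$. Hence

$$2.76\,h^2\le U\le3h^2,\qquad2(hU_h-U)\ge5.52\,h^2 .$$

**The mass.** The mass enters only through $y_1$. By the Cauchy–Schwarz inequality,

$$y_1^2\le2\mathcal K\Big\langle\frac{\omega(1-x)^2b^2}x\Big\rangle=\frac{\mathcal K\,m^6}{2\pi^2}\int_0^\infty\frac{p^2dp}{\omega^7}=\frac{m^2}{15\pi^2}\,\mathcal K\le\mathcal K .$$

Thus $\mathcal K+3hy_1\ge-\frac94h^2$, and the square bracket in (27) is at least $\mathcal N$.

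**The vacuum terms.** By (14) and (16),

$$|h(3\ell+\ell_1+\varphi)|\le\frac{28\kappa}{\sqrt6}H_*^2\mathcal N\le0.82\,H_*^2\mathcal N,$$

$$|h\ell|+h^2|Y_*|\le\Big(\frac{3\kappa}{\sqrt6}+\frac83\kappa^2H_*\Big)H_*^2\mathcal N\le\frac19H_*^2\mathcal N .$$

Equation (26) now gives

$$\frac45H_*\mathcal N\le HQ\le\Big(1+\frac{H_*}9\Big)H_*\mathcal N.\tag{28}$$

Since $J_*\ge0$, Eq. (27) gives $\dot Q+2H_*Q\le-(1-0.82H_*)H_*\mathcal N$. By (16), $(1-0.82H_*)/(1+H_*/9)\ge1-H_\Lambda\ge0$. As a result,

$$\dot Q\le-\big[2H_*+(1-H_\Lambda)H\big]\,Q.\tag{29}$$

### C. Global solution and its final state

It remains to show that $H$ never reaches 10. Assume that

$$3H_0^2+\rho_\Lambda+E(0)\le15H_0 .\tag{30}$$

In the classical limit, where $\rho_\Lambda+E=3H^2$, this only says that $H_0\le2.5\,m_{\rm pl}$. In all cases it implies $H_0<5$.

We have $|W|^2\le\frac98|Z|^2+9|Z_*|^2$ and $h^2\le H^2+H_*^2$. Equations (14) and (16) give $9E_*\le0.22H_*^2$ and $\rho_\Lambda\ge2.93H_*^2$. Together these imply

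$$\mathcal N\le\tfrac98(3H^2+\rho_\Lambda+E).$$

By (28) and (30), $Q(0)<19H_*$.

If $H$ reached 10 for a first time, (28) would give there

$$Q\ge\tfrac45\cdot\tfrac3{10}\,(8.98)^2H_*>19H_* .$$

This contradicts (29). Hence $0<H<10$ throughout, and the Proposition gives global existence. We integrate (29) and use (28), noting that $\frac54(1+H_*/9)<\frac75$. This proves the main result.

> **Theorem.** Let $0<m\le12$ and $0<H_\Lambda\le1$ in reduced Planck units. Take any initial data, in the sense of Sec. II C, that satisfy (30). Then the semiclassical Einstein–Dirac equations with the stress tensor (3), (4) have a unique solution, and it exists for all $t\ge0$. With $H_*$ as in (16) and $\mathcal E$ as in (21), the quantity
> $$D=\frac{\mathcal E+3(H-H_*)^2}{3HH_*}$$
> satisfies
> $$D(t)\le\tfrac75\,D(0)\,e^{-2H_*t}\,a(t)^{-(1-H_\Lambda)}.\tag{31}$$

Since $h^2/(HH_*)=4\sinh^2[\frac12\ln(H/H_*)]$, the theorem implies

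$$\big|\ln\big(H(t)/H_*\big)\big|\le\sqrt{\tfrac75D(0)}\;e^{-H_*t}.\tag{32}$$

Thus $H\to H_*$, and $a\,e^{-H_*t}$ has a finite positive limit. The state tends to the Bunch–Davies state in the energy norm, with $\mathcal E=O(a^{-3+H_\Lambda})$.

For any mixed state, $\mathcal E\ge m\langle d\rangle\propto a^{-3}$. The decay exponent therefore cannot be improved by more than $H_\Lambda$.

### D. Inflation starting from the vacuum

Reference [1] starts from a Universe without matter. The corresponding regular state is the first-order adiabatic vacuum,

$$(e,u,v)=-\frac{(1,0,H_0b)}{\sqrt{1+H_0^2b^2}}.\tag{33}$$

It has $|Z|\le H_0^2b^2/2$ and $0\le Z_3\le H_0^3b^3/2$. Since $b\le1/(4\omega)$, we get $\|Z\|\le\kappa H_0^2/8$ and $0\le Y\le\kappa^2H_0^3/32$.

Take $\rho_c=0$. The argument of Sec. III B gives a root $H_0$ of the constraint (9) that obeys the bounds (16), and these data satisfy (30). Both $H_0$ and $H_*$ lie between $0.987H_\Lambda$ and $1.02H_\Lambda$. By (14) and (16),

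$$\mathcal E(0)\le0.027H_\Lambda^4,\qquad|h(0)|\le0.025H_\Lambda^3,\qquad D(0)\le H_\Lambda^2/100 .$$

Restoring units, we obtain from (32), for every $0<m\le12\,m_{\rm pl}$,

$$\Big|\ln\frac{H(t)}{H_*}\Big|\le\frac{H_\Lambda}{8\,m_{\rm pl}}\,e^{-H_*t}.\tag{34}$$

Let $\epsilon=-\dot H/H^2$. Over any period, however long, Eq. (34) gives $|\int\epsilon\,d\ln a|\le H_\Lambda/(4m_{\rm pl})$. For the values $m=3.08\,m_{\rm pl}$ and $H_\Lambda=3.15\times10^{-5}m_{\rm pl}$ of Ref. [1], this is less than $8\times10^{-6}$.

The solution of Ref. [1] needs the same integral to be about $0.9$–$1.05$ within 50–60 $e$-folds. The discrepancy is five orders of magnitude. The end of inflation found there, and the $n_s$–$r$ relation derived from it, therefore do not follow from the pair production of a free Dirac field. The "pre-inflation" values $m=H_\Lambda=m_{\rm pl}$ of Ref. [1] are also covered by (34).

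The theorem applies equally far from de Sitter spacetime. Take the state (33) with any $1.02H_\Lambda\le H_0\le2.5$, and add the radiation and dust required by (9). Condition (30) holds, because its left side equals $6H_0^2-\alpha H_0^4+H_0Y\le6H_0^2$. One obtains an exact solution running from a Planckian radiation epoch, through $H\sim m$, to a final Λ dominated epoch, however small $\Lambda$ is.

## VI. Summary and remarks

We have treated the back reaction of massive fermion pairs on Λ driven inflation without approximation within semiclassical gravity. The renormalized energy splits into a nonnegative excitation energy, a term $-HY$ and the anomaly. This splitting leads to the Lyapunov function $Q$, which gives global existence and exponential convergence to de Sitter spacetime for large data and all $m/H$. The lasting effect of the pairs is a shift of $H^2$ by at most $H_*^4/(45m_{\rm pl}^2)$.

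The result has the following limits.

- It concerns flat, homogeneous and isotropic cosmologies with a classical metric. Inhomogeneities, graviton loops and fermion interactions are not included.
- The $R^2$ coupling is fixed as in Sec. II B. Other choices add a degree of freedom, which for one sign is known to produce runaway solutions [14].
- The Hubble rate is obtained in $W^{1,2}_{\rm loc}$. We control $H$ and the integral of $\epsilon$, but not $\epsilon$ pointwise. By uniqueness, any smooth solution with such data coincides with ours.
- The numerical thresholds are sufficient, and we do not claim that they are sharp.

One may still postulate a fluid $\rho_M\propto m^2H^2$ that exchanges energy with $\Lambda$, as in Ref. [2]. Our theorem does not test such a phenomenological model. It shows that, in the stated range, the model does not arise from the gravitational pair production of a free Dirac field.
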